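# A Short Proof of the Gluing Theorem for $\mathbb Z_2$-Harmonic Spinors on 3-Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parker showed that a $\mathbb Z_2$-harmonic spinor satisfying certain genericity conditions is a renormalized limit of two-spinor Seiberg–Witten monopoles. This article deduces that theorem from one application of the inverse function theorem on the closed manifold, without deforming the singular set. The key step is to test the linearized equations against translations of the model vortex, which yields a uniform bound on their inverse. One clause of the original statement, that the parameter of the glued family has a strict sign, is shown by example to be false. The other conclusions are proved under the original hypotheses.

## 1. Introduction

A compactification of a gauge-theoretic moduli space rests on two theorems. A compactness theorem lists the ways in which solutions can degenerate, and a gluing theorem shows that these degenerations occur. For the two-spinor Seiberg–Witten equations on a 3-manifold, the first is due to Haydys and Walpuski [HW], following Taubes [Tau], and the limits are $\mathbb Z_2$-harmonic spinors. The second is the main theorem of Parker's article [P3], which builds on [P1, P2]. This article gives a direct proof of it.

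### 1.1. The Seiberg–Witten Equations

Let $Y$ be a closed, oriented 3-manifold, $S_0$ the spinor bundle of a spin structure, and $E$ an $SU(2)$-bundle. A **parameter** $p=(g,B)$ consists of a metric and a connection on $E$. For a Spin$^c$ structure $S=S_0\otimes\mathcal L$, put $S_E=S\otimes E$. Using real inner products, define
$$m(\Psi,\Psi')=\sum_j\langle i\gamma(e^j)\Psi,\Psi'\rangle e^j,\qquad \mu=im.$$
A **monopole** is a section $\Psi$ of $S_E$ and a unitary connection $A$ on $\mathcal L$ such that
$$D_A\Psi=0,\qquad \star F_A+\tfrac12\mu(\Psi,\Psi)=0.\tag{1.1}$$
Using the connection on $\det S$ instead doubles $F_A$, which is undone by rescaling $\Psi$ by a constant.

### 1.2. $\mathbb Z_2$-Harmonic Spinors

Let $\mathcal Z\subset Y$ be a link, $r=\operatorname{dist}(\cdot,\mathcal Z)$, and $\ell\to Y-\mathcal Z$ a Euclidean line bundle with its flat connection $A_0$. The quaternionic structures of $S_0$ and $E$ define a real structure, and hence a splitting
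$$S_0\otimes E\otimes\ell=S^{\rm Re}\oplus S^{\rm Im},\qquad S^{\rm Im}=iS^{\rm Re},\qquad S^{\rm Re}\simeq S_0\otimes_{\mathbb R}\ell .$$
The splitting is parallel and is preserved by Clifford multiplication. Sections of $S^{\rm Re}$ are called **real spinors**, and $D$ denotes their Dirac operator for a fixed parameter $p_0$. Let $H^1$ be the space of real spinors with $\nabla\phi,\ \phi/r\in L^2$. A **$\mathbb Z_2$-harmonic spinor** is a triple $(\mathcal Z,A_0,\Phi_0)$ with $\Phi_0\in H^1$, $D\Phi_0=0$ and $\|\Phi_0\|_{L^2}=1$.

Since $m$ vanishes on real spinors, $(\varepsilon^{-1}\Phi_0,A_0)$ solves (1.1) away from $\mathcal Z$. If $\mathcal Z$ is empty there is nothing to glue, so we assume it is not.

### 1.3. The Gluing Problem

The task is to smooth this singular solution when $\varepsilon$ is small. The apparent obstacle is that $D:H^1\to L^2$ has closed range of infinite codimension.

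Parker's proof inverts the linearization on a shrinking tube, under specially designed boundary conditions [P1]. It then alternates corrections inside and outside the tube, moving $\mathcal Z$ in each cycle to cancel the cokernel. Moving $\mathcal Z$ loses derivatives, which is countered by a tangential smoothing gauge and by treating three ranges of Fourier modes separately. Sun [S] has since used tangential smoothing for the deformation problem of $\mathbb Z_2$-harmonic 1-forms.

None of these devices is needed here. The singular solution is smoothed by inserting a vortex in each normal disc, and the linearization $L$ at the result is a symmetric elliptic operator on $Y$. Translating the vortices along a normal vector field $\eta$ gives a section $\hat V_\eta$ for which *both* $\hat V_\eta$ and $L\hat V_\eta$ are $O(r^{-1/2})$, uniformly in $\varepsilon$. The identity
$$\langle u,L\hat V_\eta\rangle_{L^2}=\langle Lu,\hat V_\eta\rangle_{L^2}\tag{1.2}$$
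therefore passes to the limit $\varepsilon\to0$, where it becomes a boundary condition along $\mathcal Z$. With this boundary condition, the hypotheses say that the kernel of $D$ is spanned by $\Phi_0$. A blow-up argument then gives a uniform inverse.

Several ingredients come from earlier work.

- The vortex is the fiducial solution of [MSWW]. Its use for (1.1), and the holomorphic description of its deformations, are from [P1, §§4, 6].
- The mechanism of Lemma 2.1 is the concentration principle of [P4].
- The limiting boundary condition underlies [Tak] and is studied in [HMT, BW]; see also [PSS]. Section 3 reproves the small part of that theory which is needed.
- Blow-up arguments in weighted Hölder spaces are standard in gluing; see for example [W].

### 1.4. Main Results

The hypotheses are those of [P3].

**Definition 1.1.** A $\mathbb Z_2$-harmonic spinor is **regular** if it is

1. *smooth:* $\mathcal Z$ is a smooth link, and $A_0$ has holonomy $-1$ around each meridian;
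2. *isolated:* the kernel of $D$ on $H^1$ is $\mathbb R\Phi_0$;
3. *non-degenerate:* $|\Phi_0|\ge c\,r^{1/2}$ for some $c>0$.

Differentiating $D\Phi_0$ with respect to the position of $\mathcal Z$, and projecting to the cokernel, gives an operator
$$T:\Gamma(N\mathcal Z)\to L^2/D(H^1).$$
It is elliptic by [P2]. When $T$ is injective, [P2] attaches to each smooth path $p_\tau$ a smooth family $(\mathcal Z_\tau,A_\tau,\Phi_\tau)$ of eigenspinors through $\Phi_0$, with eigenvalues $\Lambda(\tau)$.

**Definition 1.2.** A regular $\mathbb Z_2$-harmonic spinor is **unobstructed** if $\ker T=0$. The path $p_\tau$ has **transverse spectral crossing** if $\dot\Lambda(0)\ne0$.

**Theorem 1.3** (cf. [P3, Thm. 1.6]). *Let $(\mathcal Z,A_0,\Phi_0)$ be regular and unobstructed for $p_0$, and let $p_\tau$ have transverse spectral crossing. Fix an orientation of $\mathcal Z$.*

**(A)** *There is a unique Spin$^c$ structure $S$ extending $S_0\otimes_{\mathbb R}\ell$ with $c_1(S)=-\mathrm{PD}[\mathcal Z]$.*

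**(B)** *There are $\varepsilon_0>0$, a smooth function $\tau(\varepsilon)=O(\varepsilon^{11/9})$ on $(0,\varepsilon_0)$, and a family of smooth monopoles $(\Psi_\varepsilon,A_\varepsilon)$ for $S$ with parameter $p_{\tau(\varepsilon)}$.*

**(C)** *These satisfy $\|\Psi_\varepsilon\|_{L^2}=1/\varepsilon$. As $\varepsilon\to0$, $(\varepsilon\Psi_\varepsilon,A_\varepsilon)\to(\Phi_0,A_0)$ in $C^\infty_{loc}(Y-\mathcal Z)$, and $|\varepsilon\Psi_\varepsilon|\to|\Phi_0|$ in $C^{0,\alpha}(Y)$ for every $\alpha<\frac12$.*

In (A), the bundle $\det S$ is trivialized off $\mathcal Z$, and uniqueness refers to the resulting class in $H^2(Y,Y-\mathcal Z)$. Its image in $H^2(Y)$ determines $S$ up to 2-torsion in the span of the components of $\mathcal Z$.

The results of [P2] just quoted serve only to formulate the hypotheses. Beyond standard elliptic theory, the one analytic input to the proof is the leading-order expansion (2.1) of $\Phi_0$.

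### 1.5. Wall-Crossing

The statement in [P3] adds to (B) that either $\tau(\varepsilon)>0$ or $\tau(\varepsilon)<0$. The sign is read off there from a leading coefficient which is not shown to be non-zero. That clause is omitted above because it does not follow from the hypotheses.

**Proposition 1.4.** *There are data satisfying the hypotheses of Theorem 1.3, with $\mathcal Z$ a two-component link, for which every family of monopoles along $p_\tau$ satisfying (C) has $\tau(\varepsilon)=0$ for all small $\varepsilon$.*

What holds in general, by continuity of $\tau$, is a dichotomy. Either $\tau(\varepsilon)$ has one strict sign for all small $\varepsilon$, or $p_0$ itself carries a sequence of monopoles converging to $\Phi_0$.

### 1.6. Outline

Section 2 sets up the linearized equations, and Section 3 studies the limiting boundary condition. Section 4 constructs the approximate solutions and the sections $\hat V_\eta$. Section 5 proves the uniform estimate, from which Section 6 deduces Theorem 1.3. Appendix A proves Proposition 1.4.

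Constants are independent of $\varepsilon$. We fix a smooth cutoff $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and write $\chi_\rho=\chi(r/\rho)$. The spinor bundles of the metrics $g_\tau$ are identified by a smooth family of quaternion-linear isometries, so $S_E$ and $S^{\rm Re}$ do not depend on $\tau$.

## 2. The Singular Linearization

This section fixes coordinates near $\mathcal Z$, proves Theorem 1.3(A), and records the algebra of the linearized equations.

### 2.1. Spin$^c$ Structures and Adapted Coordinates

Choose oriented Fermi coordinates $(t,z)$, with $z=x+iy=re^{i\theta}$, on a tubular neighborhood $U$ of the oriented link $\mathcal Z$. The metric is Euclidean up to $O(r)$.

Over $U-\mathcal Z$, the bundle $\ell$ is the Möbius bundle of the normal discs tensored with a real line bundle $\ell'\to U$. An extension $\mathcal L$ of $\ell\otimes\mathbb C$ to $Y$ is classified by a number $k\in\mathbb Z+\frac12$ for each component of $\mathcal Z$: one declares $e^{ik\theta}$ times a local unit section of $\ell'$ to be a frame. In this frame, the canonical trivialization of $\mathcal L^2$ has winding number $-2k$. Thus $c_1(S)=-\mathrm{PD}[\mathcal Z]$ exactly when every $k$ equals $\frac12$. This proves (A), and gives
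$$A_0=d+\tfrac i2\,d\theta .$$

Orthonormalizing $dt,dx,dy$ identifies $S_E|_U$ with $\mathbb C^2\otimes E'$, where $E'$ is $E$ twisted by a real line bundle. Spinors are then pairs $(\alpha,\beta)$ of sections of $E'$. The real ones are those with $\beta=e^{-i\theta}j\alpha$, where $j$ is the quaternionic structure.

The regularity theory of edge operators ([M, §7], [P2, §3.3]) gives a smooth section $q$ of $E'|_{\mathcal Z}$ such that
$$\Phi_0=\Phi^\bullet+\Phi',\qquad \Phi^\bullet=r^{1/2}\big(q(t),\,e^{-i\theta}jq(t)\big),\qquad|\nabla^k\Phi'|\le C_kr^{3/2-k}\quad(k\ge0).\tag{2.1}$$
By non-degeneracy, $\kappa=|q|$ is positive. Trivialize $E'$ by $\mathbf e_1=q/\kappa$ and $\mathbf e_2=j\mathbf e_1$. Then
$$\Phi^\bullet=\kappa(t)\Phi_\infty,\qquad\Phi_\infty=r^{1/2}(\mathbf e_1,\,e^{-i\theta}\mathbf e_2).$$

### 2.2. The Linearized Equations

Write $\mathrm{SW}(\Psi,A)=\big(D_A\Psi,\,-i\star F_A+\frac12m(\Psi,\Psi)\big)$. For a section $u=(\psi,a,f)$ of $S_E\oplus T^*Y\oplus\mathbb R$, put $(\Psi',A')=(\Psi+\psi,A+ia)$ and consider
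$$\mathrm{SW}(\Psi',A')+(if\Psi',-df)=0,\qquad -d^*a+\langle i\Psi,\psi\rangle=0.\tag{2.2}$$
The two terms of the first equation are $L^2$-orthogonal. This follows from the Bianchi identity and the integration by parts $\int\langle D_{A'}\Psi',if\Psi'\rangle=\frac12\int\langle m(\Psi',\Psi'),df\rangle$. Every solution of (2.2) therefore gives a monopole.

The system (2.2) has the form $\mathrm{SW}(\Psi,A)+Lu+Q(u)=0$, where $L=P_A+M_\Psi$ and
$$\begin{aligned}
P_Au&=(D_A\psi,\ \star da-df,\ -d^*a),\\
M_\Psi u&=\big(i(f+\gamma(a))\Psi,\ m(\Psi,\psi),\ \langle i\Psi,\psi\rangle\big),\\
Q(u)&=\big(i(f+\gamma(a))\psi,\ \tfrac12m(\psi,\psi),\ 0\big).
\end{aligned}$$
The operator $L$ is symmetric and elliptic.

Now take flat $\mathbb R\times\mathbb C$, with $B$ trivial and $A$ having no $dt$ component. Write $\Psi=(\alpha,\beta)$, $\psi=(\alpha',\beta')$, $\zeta=-a_t+if$ and $\omega=-a_y+ia_x$. Then $L=I\partial_t+N$, where $I=\operatorname{diag}(i,-i,-i,i)$ and
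$$N\begin{pmatrix}\alpha'\\ \beta'\\ \zeta\\ \omega\end{pmatrix}=\begin{pmatrix}-2\partial_A\beta'+\zeta\alpha+\bar\omega\beta\\ 2\bar\partial_A\alpha'+\omega\alpha-\bar\zeta\beta\\ 2\partial\omega+\bar\alpha\cdot\alpha'-\beta\cdot\bar\beta'\\ -2\bar\partial\zeta+\beta\cdot\bar\alpha'+\bar\alpha\cdot\beta'\end{pmatrix}.\tag{2.3}$$
By inspection, $IN=-NI$. If $(\Psi,A)$ is independent of $t$, then $L^2=-\partial_t^2+N^2$, and hence
$$\|\partial_tu\|_{L^2}\le\|Lu\|_{L^2}\qquad\text{for compactly supported }u.\tag{2.4}$$
The same inspection shows that $M_\Psi$ anticommutes with $I$. By rotation invariance, it anticommutes with the symbol of $P_A$ in every direction.

### 2.3. The Imaginary and Form Components

Let $W=S^{\rm Im}\oplus T^*Y\oplus\mathbb R$. The operator $P_{A_0}$ preserves $S^{\rm Re}\oplus W$ and equals $D$ on the first summand. For a real spinor $\Phi$, the map $(a,f)\mapsto i(f+\gamma(a))\Phi$ is $|\Phi|$ times an isometry onto $S^{\rm Im}$, and $M_\Phi$ is this map plus its adjoint. Therefore
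$$M_\Phi=0\ \text{ on }S^{\rm Re},\qquad M_\Phi^2=|\Phi|^2\ \text{ on }W.\tag{2.5}$$

**Lemma 2.1.** *Let $K\Subset\Omega$ be relatively compact subsets of $Y-\mathcal Z$ or of $\mathbb R\times\mathbb C^*$, with $\Omega$ open. Form $P_n$ and $M_n$ from $A_0$, parameters $p_n$, and real spinors $\Phi_n$. Suppose that $p_n$ and $\Phi_n$ converge smoothly on $\bar\Omega$, the latter to a nowhere vanishing limit, and let $k_n\to\infty$. Then for large $n$, all sections $w$ of $W$ satisfy*
$$k_n\sup_K|w|\le C\sup_\Omega\big(|(P_n+k_nM_n)w|+|w|\big).$$

*Proof.* Using a cutoff, it suffices to prove $k_n\sup|w|\le C\sup|(P_n+k_nM_n)w|$ for $w$ supported in a fixed compact subset of $\Omega$. If this fails, then along a subsequence there are $w_n$ with $\sup|w_n|=|w_n(y_n)|=1$ and $(k_n^{-1}P_n+M_n)w_n\to0$ uniformly.

Magnify by $k_n$ about $y_n$. Interior $L^p$ estimates give a bounded non-zero limit $w$ on $\mathbb R^3$ with $(P+M_\Phi)w=0$, where $P$ is flat and $\Phi\neq0$ is constant. Since $(P+M_\Phi)^2=-\Delta+|\Phi|^2$ on $W$, the Fourier transform gives $w=0$, a contradiction. ∎

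## 3. Deformations of the Singular Set

Deformations of $\mathcal Z$ enter the proof only infinitesimally, as test spinors. This section restates the hypotheses in those terms and studies the boundary condition that the test spinors define.

### 3.1. Admissible Spinors

Sections with compact support in $Y-\mathcal Z$ are dense in $H^1$, so
$$\langle D\phi,\psi\rangle_{L^2}=\langle\phi,D\psi\rangle_{L^2}\qquad\text{if }\phi,D\phi\in L^2\text{ and }\psi\in H^1.\tag{3.1}$$
On $U$, a real spinor is determined by its $\mathbf e_1$-components $(\phi_+,\phi_-)=(\alpha_1,\beta_1)$. In these components $D=D_\infty+D'$, where
$$D_\infty=\begin{pmatrix}i\partial_t&-2\partial_{A_0}\\2\bar\partial_{A_0}&-i\partial_t\end{pmatrix},\qquad\bar\partial_{A_0}=r^{1/2}\,\bar\partial\,r^{-1/2},\qquad\partial_{A_0}=r^{-1/2}\,\partial\,r^{1/2}.$$
The remainder $D'$ has the form $O(r)\nabla+O(1)$, as do its iterated commutators with $\partial_t$.

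Regard $\eta\in C_c^\infty(U;\mathbb C)$ as a vector field tangent to the normal discs. Differentiating with $d+\frac i2d\theta$, define
$$V_\eta=\nabla_\eta\Phi^\bullet=\big(\tfrac12\kappa\eta\,r^{1/2}/z,\ 0\big).$$
Since $\bar\partial_{A_0}(r^{1/2}/z)=0$, both $V_\eta$ and $DV_\eta$ are $O(r^{-1/2})$. Let $\dot D$ be the derivative at $\tau=0$ of the Dirac operator of $p_\tau$, with $\mathcal Z$ held fixed.

**Lemma 3.1.** *Let $\Phi_0$ be smooth and non-degenerate.*

**(A)** *It is isolated and unobstructed if and only if every harmonic spinor of the form $V_\eta+\psi$, with $\psi\in H^1$, is a multiple of $\Phi_0$.*

**(B)** *In that case, $\dot\Lambda(0)=\langle\dot D\Phi_0,\Phi_0\rangle_{L^2}$.*

*Proof.* The derivative defining $T$ is taken by pulling back along diffeomorphisms with initial velocity $\eta$ and identifying the spinor bundles. The derivative of this operation is a Lie derivative $\mathrm{Lie}_\eta$, which is $\nabla_\eta$ plus a smooth endomorphism. Thus $T(\eta|_{\mathcal Z})$ is the class of $[\mathrm{Lie}_\eta,D]\Phi_0=-D\,\mathrm{Lie}_\eta\Phi_0$.

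By (2.1), $\mathrm{Lie}_\eta\Phi_0-V_\eta\in H^1$. Hence $\eta|_{\mathcal Z}\in\ker T$ exactly when $V_\eta+\psi$ is harmonic for some $\psi\in H^1$. Also, $V_\eta\in H^1$ exactly when $\eta|_{\mathcal Z}=0$. Elements of $\ker T$ are smooth, so (A) follows.

For (B), pull back the eigenvalue equation so that its singular set is fixed, and differentiate. This gives $\dot D\Phi_0+D\phi=\dot\Lambda(0)\Phi_0$, where $\phi$ is an element of $H^1$ minus a Lie derivative of $\Phi_0$. In particular $\phi\in L^2$. Pair with $\Phi_0$ and use (3.1). ∎

**Definition 3.2.** A real spinor $\phi$ with $\phi,D\phi\in L^2$ is **admissible** if $\langle D\phi,V_\eta\rangle_{L^2}=\langle\phi,DV_\eta\rangle_{L^2}$ for all $\eta$. On $\mathbb R\times\mathbb C$ the same definition is made with $D_\infty$, constant $\kappa$, and $L^2_{loc}(\mathbb R\times\mathbb C)$.

Integrating by parts against $(1-\chi_\rho)V_\eta$ shows that the condition is equivalent to
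$$\lim_{\rho\to0}\int\langle\phi,\gamma(d\chi_\rho)V_\eta\rangle=0.\tag{3.2}$$
It is therefore preserved by multiplication by smooth real functions. Replacing the metric by the flat one changes the integrand by $O(|\phi||V_\eta|)$ on $\{r\le2\rho\}$, which does not affect the limit. So admissibility for $D$ and for $D_\infty$ agree whenever $D\phi$ and $D_\infty\phi$ are both in $L^2$.

### 3.2. The Flat Model

The next lemma is the analogue of (2.4) for the singular operator.

**Lemma 3.3.** *Let $\phi$ be admissible on $\mathbb R\times\mathbb C$, with bounded support.*

**(A)** *If all $t$-derivatives of $\phi$ and $D_\infty\phi$ lie in $L^2$, then $\phi-V_\eta$ is in $H^1$ near the axis for some smooth $\eta$.*

**(B)** *In general, $\|\partial_t\phi\|_{L^2}\le\|D_\infty\phi\|_{L^2}$.*

*Proof.* Let $\dot H^1$ be the completion of $C_c^\infty(\mathbb C^*)$ in the norm $\|\nabla_{A_0}w\|_{L^2}$. Because $A_0$ is flat with holonomy $-1$,
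$$\|w/r\|\le2\|\nabla_{A_0}w\|,\qquad\|2\bar\partial_{A_0}w\|=\|2\partial_{A_0}w\|=\|\nabla_{A_0}w\|.$$
The kernels of $\bar\partial_{A_0}$ and $\partial_{A_0}$ on $\mathbb C^*$ consist of Laurent series in
$$z^{k-1}r^{1/2}\qquad\text{and}\qquad\bar z^kr^{-1/2}\qquad(k\in\mathbb Z),\tag{3.3}$$
respectively. No term lies in $L^2(\mathbb C)$, so both operators have dense range. They are therefore isomorphisms $\dot H^1\to L^2(\mathbb C)$.

In (A), the functions $\phi_\pm$, $\bar\partial_{A_0}\phi_+$ and $\partial_{A_0}\phi_-$ are smooth in $t$ with values in $L^2(\mathbb C)$. Hence $\phi_\pm$ is a smooth $\dot H^1$-valued function $\psi_\pm$ plus a series (3.3). The series lies in $(1+r)L^2$, which leaves only $k=0$:
$$\phi_+=\psi_++c_+(t)\,r^{1/2}/z,\qquad\phi_-=\psi_-+c_-(t)\,r^{-1/2},$$
with $c_\pm$ smooth. The limit in (3.2) is a non-zero multiple of $\operatorname{Re}\int\overline{c_-(t)}\,\eta(t,0)\,dt$. So $c_-=0$, which proves (A).

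For (B), mollification in $t$ preserves admissibility, so we may assume the hypothesis of (A). Then $\phi_-\in H^1$, which justifies the integration by parts
$$\langle i\partial_t\phi_+,-2\partial_{A_0}\phi_-\rangle=\langle2\bar\partial_{A_0}\phi_+,i\partial_t\phi_-\rangle.$$
The cross terms in $\|D_\infty\phi\|^2$ therefore cancel. ∎

**Corollary 3.4.** *An admissible solution of $D_\infty\phi=0$ on $\mathbb R\times\mathbb C$ with $|\phi|\le Cr^{-2/3}$ vanishes.*

*Proof.* Cut $\phi$ off between the balls $B_\rho$ and $B_{2\rho}$ of $\mathbb R^3$. Lemma 3.3(B) gives
$$\int_{B_\rho}|\partial_t\phi|^2\le C\rho^{-2}\int_{B_{2\rho}}r^{-4/3}\le C\rho^{-1/3}.\tag{3.4}$$
Letting $\rho\to\infty$ shows that $\partial_t\phi=0$, so $\phi_\pm$ are series (3.3). The $k$-th term has size $r^{k-1/2}$, and no such power is $O(r^{-2/3})$ both at $0$ and at $\infty$. ∎

### 3.3. The Kernel on $Y$

**Proposition 3.5.** *If $\Phi_0$ is regular and unobstructed, then every admissible solution of $D\phi=0$ is a multiple of $\Phi_0$.*

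*Proof.* Summing rescaled interior estimates over balls of radius comparable to $r$ shows that $w,Dw\in L^2$ implies $r\nabla w\in L^2$ near $\mathcal Z$. In particular, $r\nabla\phi\in L^2$.

Suppose that $\partial_t^k\phi$ and $r\nabla\partial_t^k\phi$ are in $L^2$ near $\mathcal Z$ for all $k\le n$. Then $D_\infty\partial_t^n\phi=-\partial_t^nD'\phi\in L^2$. The flat test spinors are closed under $\partial_t$, so $\partial_t^n\phi$ is admissible for $D_\infty$. Lemma 3.3(B), applied with a partition of unity, gives $\partial_t^{n+1}\phi\in L^2$. Moreover $D\partial_t^{n+1}\phi=[D',\partial_t^{n+1}]\phi\in L^2$, so $r\nabla\partial_t^{n+1}\phi\in L^2$.

By induction, Lemma 3.3(A) applies locally along $\mathcal Z$. Thus $\phi\in V_\eta+H^1$ for some $\eta$, and Lemma 3.1(A) finishes the proof. ∎

## 4. Concentrating Local Solutions

This section constructs the vortex, inserts it along $\mathcal Z$, and estimates its translations.

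### 4.1. The Model Vortex

**Lemma 4.1.** *There is a smooth radial function $h$ on $\mathbb C$ with $2\Delta h=e^{2h}-r^2e^{-2h}$, such that $h-\frac12\log r$ and all its derivatives are $O(e^{-r})$ as $r\to\infty$.*

*Proof.* The right side is increasing in $h$. The function $h_-=\frac12\log r$ solves the equation on $\mathbb C^*$, and $h_+=\frac14\log(r^2+2)$ is a supersolution. On a disc, the Dirichlet problem with boundary values $h_+$ has a unique, hence radial, solution, found by minimizing a convex functional. It lies between $h_-$ and $h_+$ by the maximum principle, so its Laplacian lies between $0$ and $e^{2h_+}$. As the discs exhaust $\mathbb C$, a subsequence therefore converges to a solution $h$.

The function $v=h-h_-\ge0$ tends to $0$ at infinity and satisfies $\Delta v=r\sinh2v\ge4v$ for $r\ge2$. Comparison gives $v\le Ce^{-2r}$ there, and interior estimates bound the derivatives. ∎

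The **vortex** is
$$\Psi_\circ=(\alpha_\circ\mathbf e_1,\beta_\circ\mathbf e_2),\qquad\alpha_\circ=e^h,\qquad\beta_\circ=\bar ze^{-h},\qquad A_\circ=d+irh'(r)\,d\theta .$$
With $A=A_\circ$, it satisfies
$$\bar\partial_A\alpha_\circ=0,\qquad\partial_A\beta_\circ=0,\qquad2[\bar\partial_A,\partial_A]=\Delta h=\tfrac12\big(|\alpha_\circ|^2-|\beta_\circ|^2\big).\tag{4.1}$$
So it is a $t$-independent monopole on $\mathbb R\times\mathbb C$, exponentially asymptotic to $(\Phi_\infty,A_0)$. Let $L_\circ$ be its linearization.

For $\eta\in\mathbb C$, substituting (4.1) in (2.3) shows that $L_\circ$ annihilates the **translation mode**
$$v_\eta=\big(\eta\,\partial_A\alpha_\circ\,\mathbf e_1,\ \ \bar\eta\,\bar\partial_A\beta_\circ\,\mathbf e_2,\ \ 0,\ \ -\eta\,\Delta h\big).$$
This mode is exponentially asymptotic to $\nabla_\eta\Phi_\infty$, so it decays like $r^{-1/2}$. The weight $2/3$ excludes it.

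**Lemma 4.2.** *If $L_\circ u=0$ on $\mathbb R\times\mathbb C$ and $|u|\le C(1+r)^{-2/3}$, then $u=0$.*

*Proof.* By (2.4), the estimate (3.4) holds for $u$. So $u$ is independent of $t$, and (2.3) splits into two systems:
$$2\partial_A\beta_1'=\zeta\alpha_\circ,\qquad2\bar\partial_A\alpha_2'=\bar\zeta\beta_\circ,\qquad2\bar\partial\zeta=\beta_\circ\bar\alpha_2'+\bar\alpha_\circ\beta_1';$$
$$2\partial_A\beta_2'=\bar\omega\beta_\circ,\qquad2\bar\partial_A\alpha_1'=-\omega\alpha_\circ,\qquad2\partial\omega=\beta_\circ\bar\beta_2'-\bar\alpha_\circ\alpha_1'.$$

The first system gives $\Delta\zeta=|\Psi_\circ|^2\zeta$, so $\zeta=0$ by the maximum principle. Then $\alpha_2'/\alpha_\circ$ is entire and decays, so $\alpha_2'=0$. The third equation now gives $\beta_1'=0$.

In the second system, $\bar\beta_\circ\alpha_1'+\alpha_\circ\bar\beta_2'$ is entire and $O(r^{-1/6})$, so it vanishes. With $\xi=\alpha_1'/\alpha_\circ$, this means $\bar\beta_2'=-\xi\bar\beta_\circ$, while $\omega=-2\bar\partial\xi$. The last equation becomes $\Delta\xi=|\Psi_\circ|^2\xi$, so $\xi=0$. ∎

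### 4.2. Approximate Solutions

Set
$$\delta=\varepsilon^{2/3},\qquad R=(r^2+\delta^2)^{1/2},\qquad\lambda(t)=(\kappa(t)/\varepsilon)^{2/3},\qquad\Theta=e^{-cR/\delta}.$$
The constant $c>0$ may decrease from line to line, so $\Theta$ absorbs powers of $R/\delta$. A quantity is $\mathcal O(F)$ if its $k$-th derivatives are bounded by $C_kFR^{-k}$ for all $k\ge0$.

On $U$, define the rescaled vortices and their difference from the leading term by
$$\Psi^v=\lambda\Psi_\circ(\lambda z),\qquad A^v=d+i\lambda r\,h'(\lambda r)\,d\theta,\qquad\mathfrak d=(\Psi^v-\varepsilon^{-1}\Phi^\bullet,\ A^v-A_0).$$
On functions of $\lambda z$, the derivative $\partial_t$ acts as $(\lambda'/\lambda)\,r\partial_r$, and $\lambda'/\lambda$ is independent of $\varepsilon$. Thus $(\Psi^v,A^v)$ and its $t$-derivative are $\mathcal O(\delta^{-1})$ for $r\le2\delta$, and
$$\mathfrak d,\ \partial_t\mathfrak d=\mathcal O(\delta^{-1}\Theta)\qquad\text{for }r\ge\delta.\tag{4.2}$$

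The **approximate solution** is
$$(\hat\Psi,\hat A)=(\varepsilon^{-1}\Phi_0,A_0)+\chi_{\sqrt\delta}\,\mathfrak d-(\varepsilon^{-1}\chi_\delta\Phi',0).$$
It equals $(\Psi^v,A^v)$ for $r\le\delta$, so it is smooth on $Y$. It equals $(\varepsilon^{-1}\Phi_0,A_0)$ for $r\ge2\sqrt\delta$. Moreover $\varepsilon\hat\Psi=\mathcal O(R^{1/2})$, and the connection form of $\hat A$ on $U$ is $\mathcal O(R^{-1})$.

For the parameter $p_\tau$, write (2.2) at $(\hat\Psi,\hat A)$ as $\mathfrak e_\tau+L_\tau u+Q_\tau(u)=0$. From now on, $L$ denotes $L_\tau$ at $\tau=0$. By (4.2),
$$L=P_{A_0}+\varepsilon^{-1}M_{\Phi_0}+O(\delta^{-1}\Theta)\qquad\text{for }r\ge2\delta,\tag{4.3}$$
where the last term has order zero.

**Lemma 4.3.** *The approximate solutions satisfy*
$$\mathfrak e_0=\mathcal O(\delta^{-1}\Theta),\qquad\partial_\tau\mathfrak e_\tau,\ \partial_\tau^2\mathfrak e_\tau=\mathcal O(\varepsilon^{-1}R^{-1/2}),\qquad\|\varepsilon\hat\Psi\|^2_{L^2}=1+O(\delta^3).$$

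*Proof.* Let $\mathrm{SW}^\perp$ denote $\mathrm{SW}$ for the flat metric and trivial $B$, with $t$-derivatives omitted. It vanishes on $(\Psi^v,A^v)$ and on $(\varepsilon^{-1}\Phi^\bullet,A_0)$. We estimate $\mathfrak e_0$ in three regions.

- For $r\le2\delta$, we have $\hat A=A^v$ and $\hat\Psi=\Psi^v+\mathcal O(1)$. This perturbation contributes $\mathcal O(\delta^{-1})$, as does $\mathrm{SW}-\mathrm{SW}^\perp$.
- For $2\delta\le r\le\sqrt\delta$, expand $\mathfrak e_0$ about $(\varepsilon^{-1}\Phi_0,A_0)$, expand $0=\mathrm{SW}^\perp(\Psi^v,A^v)$ about $(\varepsilon^{-1}\Phi^\bullet,A_0)$, and subtract. The remaining terms are $\mathcal O(1)$ multiples of $\partial_t\mathfrak d$, $r\nabla\mathfrak d$, $\mathfrak d$, $\varepsilon^{-1}r^{3/2}\mathfrak d$ and $r\,\mathfrak d\otimes\mathfrak d$. Each is $\mathcal O(\delta^{-1}\Theta)$.
- For $r\ge\sqrt\delta$, every term contains $\mathfrak d$, and $\Theta$ absorbs any power of $\delta$.

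For the second claim, $\nabla_{\hat A}\hat\Psi=\mathcal O(\varepsilon^{-1}R^{-1/2})$. The terms $\star F_{\hat A}$ and $m(\hat\Psi,\hat\Psi)$, with their $\tau$-derivatives, are $\mathcal O(\delta^{-2}\Theta)$, because $A_0$ is flat and $m$ vanishes on real spinors for every $\tau$. Since $\delta^{-2}\Theta\le C\varepsilon^{-1}R^{-1/2}$, the claim follows.

The third claim follows by integrating $|\varepsilon\hat\Psi|^2-|\Phi_0|^2=O(\delta\Theta)$. ∎

### 4.3. Translations of the Vortices

For $\eta\in C_c^\infty(U;\mathbb C)$, define
$$\hat V_\eta(t,z)=\varepsilon\lambda^2\,v_{\eta(t,z)}(\lambda z),$$
with the form components taken in the orthonormal coframe.

**Lemma 4.4.** *Everywhere on $Y$,*
$$|\hat V_\eta|\le C|\eta|R^{-1/2},\qquad|L\hat V_\eta|\le C\big(|\eta|+|d\eta|\big)R^{-1/2}.$$
*For $r\ge2\delta$,*
$$|L\hat V_\eta-DV_\eta|\le C\big(R^{-1}|\eta|+|d\eta|\big)R^{-1/2}\,\Theta .$$

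*Proof.* First let $\eta$ be constant on $U$, with $|\eta|=1$. Since $\varepsilon\lambda^{3/2}=\kappa$,
$$\hat V_\eta,\ \partial_t\hat V_\eta=\mathcal O(R^{-1/2}),\qquad\hat V_\eta-V_\eta=\mathcal O(R^{-1/2}\Theta)\ \text{ for }r\ge\delta.\tag{4.4}$$
This gives the first bound. With (4.3) and (2.5), it gives the third.

For the second, note that on each disc $\hat V_\eta$ is annihilated by the operator $N$ of $(\Psi^v,A^v)$. The difference is
$$L-N=I\partial_t+O(r)\nabla+O(1)+\varepsilon^{-1}(1-\chi_\delta)M_{\Phi'}.$$
By (4.4), the first three terms send $\hat V_\eta$ to $O(R^{-1/2})$. Since $\Phi'$ and $V_\eta$ are both real, $M_{\Phi'}V_\eta=0$. The last term therefore contributes $O(\varepsilon^{-1}R^{3/2}\cdot R^{-1/2}\Theta)=O(R^{-1/2})$.

The bounds for general $\eta$ follow from (4.4) and the Leibniz rule. ∎

## 5. The Uniform Estimate

This section proves the estimate on which the gluing rests. Write $|u|_\nu=\sup_YR^\nu|u|$, and put
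$$\mathfrak k=\varepsilon\,\partial_\tau\mathfrak e_\tau\big|_{\tau=0},\qquad c_\varepsilon=\tfrac12\,\partial_\tau\|\varepsilon\hat\Psi\|^2_{L^2(g_\tau)}\big|_{\tau=0}.$$
The numbers $c_\varepsilon$ are bounded, $|\mathfrak k|\le CR^{-1/2}$, and $\mathfrak k=(\dot D\Phi_0,0,0)$ for $r\ge2\sqrt\delta$.

**Theorem 5.1.** *For small $\varepsilon$, every $C^1$ section $u=(\psi,a,f)$ and every $s\in\mathbb R$ satisfy*
$$|u|_{2/3}+|s|\le C\Big(|Lu+s\mathfrak k|_{4/3}+\big|\langle\varepsilon\hat\Psi,\psi\rangle_{L^2}+c_\varepsilon s\big|\Big).$$

*Proof.* Suppose not. Then there are $\varepsilon_n\to0$ and $(u_n,s_n)$ for which the left side equals $1$ and the bracket tends to $0$. In particular, $|Lu_n|_{4/3}$ is bounded. We pass to subsequences freely, and assume $s_n\to s$.

*Step 1: the outside.* On compact subsets of $Y-\mathcal Z$, the $W$-component of $u_n$ tends to zero by (4.3) and Lemma 2.1. By interior estimates, the real component converges locally uniformly to a spinor $\phi$ with
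$$|\phi|\le r^{-2/3},\qquad D\phi+s\dot D\Phi_0=0.$$
Both $\phi$ and $D\phi$ lie in $L^2$. Pairing with $\Phi_0$, and using (3.1) and Lemma 3.1(B), gives $s\dot\Lambda(0)=0$. Hence $s=0$, $D\phi=0$ and $|Lu_n|_{4/3}\to0$.

Now apply (1.2) to $u_n$. By Lemma 4.4, the integrand on the left is dominated by $Cr^{-7/6}$ and converges pointwise to $\langle\phi,DV_\eta\rangle$. The integrand on the right is at most $C|Lu_n|_{4/3}\,r^{-11/6}$. Both powers are integrable, so $\langle\phi,DV_\eta\rangle_{L^2}=0$. Thus $\phi$ is admissible, and Proposition 3.5 gives $\phi\in\mathbb R\Phi_0$. The last term of the bracket gives $\langle\Phi_0,\phi\rangle_{L^2}=0$, so $\phi=0$.

Let $y_n$ maximize $R^{2/3}|u_n|$. The maximum tends to $1$, so $\rho_n=R(y_n)\to0$. Write $y_n=(t_n,z_n)$, with $t_n$ convergent. There are two cases.

*Step 2: the inside.* Suppose that $\rho_n/\delta_n$ is bounded. With $\lambda_n=\lambda(t_n)$, set
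$$\tilde u_n(t,z)=\lambda_n^{-2/3}\,u_n(t_n+t/\lambda_n,\ z/\lambda_n).$$
Then $|\tilde u_n|\le C(1+r)^{-2/3}$. In these coordinates, $\lambda_n^{-1}L$ converges smoothly on compact sets to $L_\circ$, and it sends $\tilde u_n$ to $O(\delta_n^{1/3})$. So $\tilde u_n$ converges locally uniformly to a solution of $L_\circ u=0$. The rescaled points $y_n$ stay bounded, so the limit is non-zero. This contradicts Lemma 4.2.

*Step 3: the neck.* Suppose that $\rho_n/\delta_n\to\infty$, and set
$$\tilde u_n(t,z)=\rho_n^{2/3}\,u_n(t_n+\rho_nt,\ \rho_nz).$$
Let $\tilde L_n$ be $\rho_nL$ in these coordinates. Then
$$|\tilde u_n|\le r^{-2/3},\qquad|\tilde L_n\tilde u_n|\le C\rho_n^{1/3}r^{-4/3}.$$
On compact subsets of $\mathbb R\times\mathbb C^*$, (4.3) gives $\tilde L_n=P_n+k_nM_n+o(1)$, with $k_n=(\rho_n/\delta_n)^{3/2}$. Here the parameters converge to the flat ones, and $M_n$ is formed from $\rho_n^{-1/2}\Phi_0$, which converges to a positive multiple of $\Phi_\infty$. As in Step 1, $\tilde u_n$ converges locally uniformly to a real spinor $\phi$ with $D_\infty\phi=0$ and $|\phi|\le r^{-2/3}$. Moreover, $|\phi|=1$ at a point with $r=1$.

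Fix $\eta\in C_c^\infty(\mathbb R\times\mathbb C;\mathbb C)$ in the new coordinates, and let $\tilde V_n=\rho_n^{1/2}\hat V_\eta$. By Lemma 4.4, both $\tilde V_n$ and $\tilde L_n\tilde V_n$ are bounded by $Cr^{-1/2}$, and $\tilde L_n\tilde V_n\to D_\infty V_\eta$ pointwise off the axis. Dominated convergence in (1.2) again shows that $\phi$ is admissible. This contradicts Corollary 3.4. ∎

## 6. Gluing

### 6.1. Glued Configurations

Fix a smooth background connection, and let
$$\|u\|_{k,\nu}=\sup_{y\in Y}R(y)^\nu\,\|u\|_{C^{k,1/2}(B_\varepsilon(y))},$$
where the Hölder norm is computed after dilating the ball to unit size. Since $R\ge\delta\gg\varepsilon$, the weight is nearly constant on each ball. On the dilated balls, $\varepsilon L_\tau$ is uniformly elliptic, and its coefficients are bounded with all derivatives, including those in $\tau$.

Let $\mathcal X$ and $\mathcal Y$ be the spaces of pairs $(u,s)$ with norms $\|u\|_{1,2/3}+|s|$ and $\|u\|_{0,4/3}+|s|$. Substituting $\tau=\varepsilon s$, define $\mathcal F:\mathcal X\to\mathcal Y$ on the unit ball by
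$$\mathcal F(u,s)=\Big(\mathfrak e_\tau+L_\tau u+Q_\tau(u),\ \ \tfrac\varepsilon2\big(\|\hat\Psi+\psi\|^2_{L^2(g_\tau)}-\varepsilon^{-2}\big)\Big).$$
A zero of $\mathcal F$ is smooth by elliptic regularity. It gives a monopole for $p_{\varepsilon s}$ whose spinor has norm $1/\varepsilon$.

**Lemma 6.1.** *For small $\varepsilon$:*

**(A)** $\|\mathcal F(0)\|\le C\delta^{1/3}$.

**(B)** *$d\mathcal F_0$ is invertible, and $\|d\mathcal F_0^{-1}\|\le C$.*

**(C)** *$\|d^2\mathcal F\|\le C$ on the unit ball.*

*Proof.* Part (A) follows from Lemma 4.3, since $R^{4/3}\delta^{-1}\Theta\le C\delta^{1/3}$ and $\delta^3/\varepsilon=\varepsilon$.

For (B), we have $d\mathcal F_0(u,s)=\big(Lu+s\mathfrak k,\ \langle\varepsilon\hat\Psi,\psi\rangle_{L^2}+c_\varepsilon s\big)$. Since $\varepsilon\le R^{2/3}$, Schauder estimates on the dilated balls give
$$\|u\|_{1,2/3}\le C\big(|u|_{2/3}+\|Lu\|_{0,4/3}\big).$$
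Also $\|\mathfrak k\|_{0,4/3}\le C$. Theorem 5.1 therefore bounds $d\mathcal F_0$ uniformly from below. Its index is zero, because $L$ is a symmetric elliptic operator on a closed manifold.

For (C), pointwise products obey $\|u\otimes u'\|_{0,4/3}\le C\|u\|_{0,2/3}\|u'\|_{0,2/3}$, which controls $Q_\tau$. Each $s$-derivative brings a factor of $\varepsilon$. The operators $\varepsilon\partial_\tau^kL_\tau$ are uniformly bounded, and for $k=1,2$ so are the sections $\varepsilon\partial_\tau^k\mathfrak e_\tau$, by Lemma 4.3. The last component is controlled by $\|\psi\|_{L^2}\le C|\psi|_{2/3}$ and $\|\varepsilon\hat\Psi\|_{L^2}\le C$. ∎

*Proof of Theorem 1.3(B).* By Lemma 6.1, for small $\varepsilon$ the map $x\mapsto x-d\mathcal F_0^{-1}\mathcal F(x)$ is a contraction of a ball whose radius is independent of $\varepsilon$. So $\mathcal F$ has a unique zero in that ball, and it satisfies
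$$\|u\|_{1,2/3}+|s|\le C\delta^{1/3}.\tag{6.1}$$
Set $(\Psi_\varepsilon,A_\varepsilon)=(\hat\Psi+\psi,\hat A+ia)$ and $\tau(\varepsilon)=\varepsilon s=O(\varepsilon^{11/9})$. The map $\mathcal F$ is smooth in $\varepsilon$, and its derivative at the zero is invertible. The implicit function theorem and uniqueness show that the zero depends smoothly on $\varepsilon$. ∎

### 6.2. Convergence

*Proof of Theorem 1.3(C).* The normalization holds by construction. Away from $\mathcal Z$, write $u=\phi+w$, with $\phi$ real and $w$ in $W$. The form $m$ vanishes on pairs of real spinors and on pairs of imaginary ones. On a compact subset of $Y-\mathcal Z$, for small $\varepsilon$, the equations for $p_\tau$ therefore read
$$(P_{A_0}+\varepsilon^{-1}M_{\Phi_0})w=\phi*w,\qquad D_\tau\phi=-\varepsilon^{-1}D_\tau\Phi_0+w*w.$$
Here $D_\tau$ is the Dirac operator of $p_\tau$ and $A_0$, and $*$ denotes pointwise bilinear maps.

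By (6.1), $u\to0$ uniformly on such sets. Lemma 2.1 and the first equation give $\sup_K|w|\le C\varepsilon\sup_\Omega|w|$ for $K\Subset\Omega\Subset Y-\mathcal Z$. Iterating, $w=O(\varepsilon^n)$ locally for every $n$. Bootstrapping on the dilated balls gives $|\nabla^ku|\le C_k\varepsilon^{-k}$ locally, so by interpolation $w\to0$ in $C^\infty_{loc}$.

Since $\varepsilon^{-1}D_\tau\Phi_0=O(s)$ in $C^\infty_{loc}$, the second equation shows that $\phi\to0$ in $C^\infty_{loc}$ as well. Hence $(\varepsilon\Psi_\varepsilon,A_\varepsilon)\to(\Phi_0,A_0)$ in $C^\infty_{loc}(Y-\mathcal Z)$.

Finally, (6.1) gives $|\nabla(\varepsilon\psi)|\le C\delta^{1/3}R^{-2/3}\le CR^{-1/2}$, and $|\nabla(\varepsilon\hat\Psi)|\le CR^{-1/2}$ too. So the functions $|\varepsilon\Psi_\varepsilon|$ are bounded in $C^{0,1/2}(Y)$. They converge pointwise to $|\Phi_0|$ off $\mathcal Z$, and therefore converge in $C^{0,\alpha}(Y)$ for every $\alpha<\frac12$. ∎

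## Appendix A. Proof of Proposition 1.4

The example is a quotient of $S^1\times\Sigma$. It uses the holomorphic description of monopoles on such products, which is due to Doan [D].

*Step 1: the surface.* Let $\Sigma$ be the orientation cover of the connected sum of five projective planes, with a lifted metric. It has genus $4$, canonical bundle $K$, and a free antiholomorphic involution $\iota$. The holomorphic 1-forms with $\iota^*\omega=\bar\omega$ make up a real form of $H^0(K)\cong\mathbb C^4$.

The ratio of two independent such forms is non-constant, so at a generic point their values are independent over $\mathbb R$. Using this twice, choose $x_1,x_2$ so that no non-zero such form vanishes at both. The divisor $Z=x_1+\iota x_1+x_2+\iota x_2$ then satisfies
$$H^0(K(-Z))=0,\qquad H^0(\mathcal O_\Sigma(Z))=\mathbb C\sigma,\tag{A.1}$$
where $\sigma$ is the canonical section. The second equality follows from the first by Riemann–Roch.

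*Step 2: the spinor.* Let $Y$ be the quotient of $S^1\times\Sigma$ by $(t,x)\mapsto(-t,\iota x)$, with the product metric. The image $\mathcal Z$ of $S^1\times Z$ consists of two fibers of the circle bundle $Y\to\Sigma/\iota$, so $[\mathcal Z]=0$ modulo $2$.

Give $G=T\Sigma\otimes\mathcal O_\Sigma(Z)$ an $\iota$-invariant Hermitian metric and its Chern connection. The $SO(3)$-bundle $\mathfrak g=\mathbb R\partial_t\oplus G$ descends to $Y$ with its connection, as does the map $|\sigma|\oplus\sigma:TY\to\mathfrak g$. Off $\mathcal Z$, this map is an oriented conformal isomorphism, and it makes one full turn around each meridian. So $w_2(\mathfrak g)=w_2(Y)+\mathrm{PD}[\mathcal Z]=0$. Hence $\mathfrak g=\mathfrak{su}(E)$ for an $SU(2)$-bundle $E$ with connection $B_0$.

Real elements of $S_0\otimes E$ are quaternion-linear maps $\phi:S_0\to E$. Through $v\mapsto\phi\,\gamma(v)\,\phi^*$, the non-zero ones double cover the oriented conformal maps $TY\to\mathfrak{su}(E)$. The two lifts of $|\sigma|\oplus\sigma$ define $\ell$ and $\Phi_0$.

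On $S^1\times\Sigma$ there are parallel splittings $S_0=K^{1/2}\oplus K^{-1/2}$ and $E=G^{1/2}\oplus G^{-1/2}$. Let subscripts $1,2$ refer to the summands of $E$. After normalizing $\Phi_0$ and absorbing a constant into $\sigma$, the components of $\Phi_0$ are
$$\alpha_1=\bar\beta_2=\sqrt\sigma,\qquad\alpha_2=\beta_1=0.$$
So $\Phi_0$ is a smooth, non-degenerate $\mathbb Z_2$-harmonic spinor.

*Step 3: it is isolated and unobstructed.* Let $\phi\in V_\eta+H^1$ be harmonic. Pull it back to $S^1\times\Sigma$, and let $(\phi_+,\phi_-)$ be its $G^{1/2}$-components. Since $V_\eta-\nabla_\eta\Phi_0\in H^1$, we have $\phi_-\in H^1$. The operator $D^2$ preserves the two components, so $D^2(0,\phi_-)=0$. Then (3.1) gives $D(0,\phi_-)=0$, and hence also $D(\phi_+,0)=0$.

Thus $\bar\phi_-\sqrt\sigma$ and $\phi_+\sqrt\sigma$ are independent of $t$ and holomorphic off $Z$. Since $\phi_-/r$ and $\phi_+$ are in $L^2$, they lie in the first and second spaces of (A.1), respectively. So $\phi=(c_1+c_2\gamma(dt))\Phi_0$ for real constants $c_1,c_2$. The involution reverses $dt$, so $c_2=0$. Now apply Lemma 3.1(A).

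*Step 4: the path.* Define an $\mathfrak{su}(E)$-valued 1-form $b$ on $Y$ by $b(\partial_t)=0$ and
$$\langle b(v),\xi\rangle=\langle\gamma(v)\xi\Phi_0,\Phi_0\rangle\qquad\big(v\in T\Sigma,\ \xi\in\mathfrak{su}(E)\big).$$
In unitary frames, the right side is $-2\operatorname{Re}(\bar\xi_{12}\,\sigma v)$. Therefore
$$b=c\begin{pmatrix}0&-\sigma\\ \bar\sigma&0\end{pmatrix}$$
for a constant $c>0$, and in particular $b$ is smooth. Let $p_\tau=(g_0,B_0+\tau b)$. Lemma 3.1(B) gives $\dot\Lambda(0)=\|b\|^2_{L^2}>0$, so the crossing is transverse.

*Step 5: the monopoles.* Let $(\Psi,A)$ be any monopole for $p_\tau$, pulled back to $S^1\times\Sigma$. Write $D_A=\gamma(dt)\nabla_t+D_\Sigma$. Since $p_\tau$ is pulled back from $\Sigma$, the cross term in $\|D_A\Psi\|^2$ involves only $F_A$. By (1.1),
$$0=\|\nabla_t\Psi\|^2+\|D_\Sigma\Psi\|^2+\tfrac12\big\|m(\Psi,\Psi)|_{T\Sigma}\big\|^2 .$$
So $D_\Sigma\Psi=0$. With operators formed from $A$ and $B_0$, the components of $\Psi$ on each slice satisfy
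$$\bar\partial\alpha_1=0,\qquad\bar\partial\alpha_2=-\tau c\,\bar\sigma\alpha_1,\qquad\partial\beta_2=0.$$
By (A.1), $\alpha_1\bar\beta_2=\nu\sigma$ for some $\nu\in\mathbb C$. The $(1,0)$-form $\alpha_2\bar\beta_2$ then has exterior derivative $-\tau c\nu\,\bar\sigma\wedge\sigma$, and Stokes' theorem gives $\tau\nu=0$.

For a family satisfying (C), the gauge-invariant quantity $\varepsilon^2\alpha_1\bar\beta_2$ converges to $\sigma$ off $Z$. So $\nu\ne0$, and hence $\tau(\varepsilon)=0$, for all small $\varepsilon$. ∎
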